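\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\DL}{\mathrm{DL}}
\newcommand{\edge}[2]{\xrightarrow{\,#1|#2\,}}

\begin{document}

\title{Lamplighter spectra and periodic orbits of the box-ball automaton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the limiting eigenvalue distribution of the transition
operators of the box-ball system with a carrier of arbitrary capacity $k$.
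It is the pure point spectral measure of the lamplighter group
$\Z_{k+1}\wr\Z$, and the convergence is exponentially fast in total
variation. We also construct a second family of eigenvectors from orbits
of the periodic box-ball system. Together the two families settle a
conjecture of Kato, Tsujimoto and Zuk on the multiple eigenvalues: every
predicted eigenvalue occurs at the predicted sizes, but the conjecture is
false for $k=7,11,15,\dots$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%

\subsection{Background and overview}

The box-ball system (BBS) \cite{TS} with a carrier of capacity $k$
\cite{TM} is a soliton cellular automaton, and it is also a Mealy
automaton with $k+1$ states. As such it has a transition operator $M_n$ on
binary words of length $n$, the analogue of the random walk operator of a
group generated by an automaton.

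In \cite{KTZ}, Kato, Tsujimoto and Zuk asked how far the BBS resembles an
automaton group. For $k=1$ they proved that $M_n$ has the spectrum found
by Grigorchuk and Zuk \cite{GZ} for the lamplighter group $\Z_2\wr\Z$.
In this case, however, the time evolution is only a translation. For the
interacting systems $2\le k\le5$ they computed the spectrum numerically.
The multiple eigenvalues were the numbers $\cos(p\pi/q)$ and some extra
values $\pm j/(k+1)$, and their share of the spectrum seemed to tend to
$1$. These data led to two conjectures, which we recall in \S1.3.
We know of no later progress on them for any $k\ge2$.

In this paper we treat all $k$. For coprime $p$ and $q$ with $0<p<q$, we
prove that the multiplicity of $\cos(p\pi/q)$ is asymptotic to
\[
  \frac{k^2}{(k+1)^q-1}\,2^n,
\]
and that the eigenvalues not of this form make up an exponentially small
part of the spectrum (Theorem~\ref{thm:limit}). Behind this, the
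transition graph converges locally to a Cayley graph of $\Z_{k+1}\wr\Z$
(Theorem~\ref{thm:DL}). We show that $\cos(p\pi/q)$ is a multiple
eigenvalue as soon as $n\ge k(q-1)+2$ (Theorem~\ref{thm:first}), and that
extra eigenvalues of exponentially large multiplicity come from the
periodic BBS (Theorem~\ref{thm:extra}). The last two results disprove the
first conjecture of \cite{KTZ} (Corollary~\ref{cor:false}). Of the second
conjecture we prove one inclusion, and the other only in a weaker form
(Remark~\ref{rem:second}).

The spectral measure of $\Z_{k+1}\wr\Z$ is due to \cite{GZ} for $k=1$ and
to Dicks and Schick \cite{DS} in general. Our vectors in \S2.2 are
modelled on the finitely supported eigenfunctions which Bartholdi and
Woess \cite{BW} built on tetrahedra in Diestel--Leader graphs. For de
Bruijn graphs, which include the case $k=1$, local convergence was proved
in \cite{GLN}. The task for $k\ge2$ is to find such subgraphs in a system
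whose solitons have different speeds and collide.

\subsection{The BBS with a carrier}

Fix $k\in\Z_{>0}$, and set $\kappa=k+1$ and $Q=\{0,1,\dots,k\}$.
A carrier with load $c\in Q$ reads a letter, writes a letter and changes
its load as follows:
\begin{equation}\label{rule}
\begin{array}{c|c|c|c}
 \text{load} & \text{reads} & \text{writes} & \text{new load}\\ \hline
 c<k & 1 & 0 & c+1\\
 c>0 & 0 & 1 & c-1\\
 k & 1 & 1 & k\\
 0 & 0 & 0 & 0
\end{array}
\end{equation}
In the last two cases we say that it is {\it idle}. For
$x,y\in\{0,1\}^n$ we write $x\edge{c}{c'}y$ if the carrier enters $x$ from
the left with load $c$, writes $y$, and leaves with load $c'$. These
arrows are the edges of a directed multigraph $G_n$ on $\{0,1\}^n$. We
call $c$ the {\it left label} and $c'$ the {\it right label} of the edge.
A path always means a directed walk.

Let $J$ be the reversal of words, and let $C$ exchange the letters $0$ and
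$1$. The rule \eqref{rule} gives
\begin{equation}\label{symmetry}
  x\edge{c}{c'}y
  \iff Jy\edge{c'}{c}Jx
  \iff Cx\edge{k-c}{k-c'}Cy .
\end{equation}
Each vertex has one outgoing edge for each left label, and hence one
incoming edge for each right label. On $\R^{\{0,1\}^n}$, with the
orthonormal basis $\{\delta_x\}$, define
\[
  A\delta_x=\sum_{x\to y}\delta_y,\qquad P=\frac{A}{\kappa},\qquad
  M_n=\frac{P+P^*}{2},
\]
where the sum runs over the $\kappa$ edges leaving $x$. Then $M_n$ is the
transition operator $M_k^{(n)}$ of \cite{KTZ}. The matrix $P$ is doubly
stochastic, so $\|P\|\le1$. By \eqref{symmetry} we have $A^*=JAJ$ and
$AC=CA$. We write $m_n(\lambda)$ for the multiplicity of $\lambda$ as an
eigenvalue of $M_n$.

A {\it factor} of a word is a block of consecutive letters. The
{\it weight} of a word is the number of its $1$'s minus the number of its
$0$'s.

\subsection{The conjectures of Kato, Tsujimoto and Zuk}

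Set
\[
  \Lambda_N=\Bigl\{\cos\frac{p\pi}{q} ~\Big|~ 1\le p<q\le N+1\Bigr\},
  \qquad \Lambda=\bigcup_{N\ge0}\Lambda_N .
\]
For $k=1$ the spectrum of $M_N$ is $\{1\}\cup\Lambda_N$ \cite{KTZ}.
With this description, the two conjectures read as follows.

\begin{conjecture}\cite{KTZ}\label{conj1}
For all $k$ and all $n\ge3$, the numbers $\lambda\ne1$ which are multiple
eigenvalues of both $M_n$ and $M_{n+1}$ form the set
$\Lambda_{\lfloor(n-2)/k\rfloor}$.
\end{conjecture}

\begin{conjecture}\cite{KTZ}\label{conj2}
For all $k$, the numbers $\lambda\ne1$ for which $m_n(\lambda)$ is
positive and non-decreasing from some $n$ on form the set $\Lambda$.
\end{conjecture}

\subsection{Content}

In \S2 we introduce butterflies in $G_n$, attach eigenvectors to them, and
construct butterflies at the sizes required by Conjecture~\ref{conj1}.
In \S3 we show that almost every word lies in a tall butterfly, and deduce
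the limit theorems. In \S4 we study words whose height function has small
range. We relate them to the periodic BBS and obtain the extra eigenvalues
and the counterexamples.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Butterflies and lamplighter eigenvalues}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Isometric chains}

For $h\ge2$ define
\[
  K_h=\bigl\{f ~\big|~ P^*f=0,\ P^{h-1}f=0,\ \|P^{h-2}f\|=\|f\|\bigr\},
  \qquad d_h=\dim K_h .
\]
This is a linear space, because for a contraction $T$ the condition
$\|Tf\|=\|f\|$ is equivalent to $T^*Tf=f$.

\begin{lemma}\label{lem:chain}
For every $\lambda$ we have
\[
  m_n(\lambda)\ \ge\ \sum_{h\ge2} d_h\cdot
  \#\Bigl\{1\le p<h ~\Big|~ \cos\frac{p\pi}{h}=\lambda\Bigr\}.
\]
\end{lemma}

\begin{proof}
For $f\in K_h$ set $f_t=P^{t-1}f$ for $1\le t\le h-1$, and $f_0=f_h=0$.
The vectors $f_1,\dots,f_{h-1}$ have the same norm. Therefore
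\begin{equation}\label{chain}
  Pf_t=f_{t+1},\qquad P^*f_t=f_{t-1}\qquad(1\le t\le h-1).
\end{equation}
Take also $f'\in K_{h'}$. For $t<t'$ we have
$\langle f_t,f'_{t'}\rangle=\langle P^{*t}f_t,f'_{t'-t}\rangle=0$, while
$\langle f_t,f'_t\rangle=\langle f,f'\rangle$. If $h<h'$, then
$\langle f,f'\rangle=\langle f,P^{*(h-1)}f'_h\rangle=0$.
Thus orthonormal bases of the spaces $K_h$ generate mutually orthogonal
chains $(f_1,\dots,f_{h-1})$ of orthonormal vectors. By \eqref{chain},
$2M_n$ acts on such a chain as the adjacency matrix of the path graph with
$h-1$ vertices, whose eigenvalues are $2\cos(p\pi/h)$ for $1\le p<h$.
\end{proof}

\subsection{Butterflies}

\begin{definition}
Let $h\ge2$, and let $U,V\subset Q$ be non-empty. A {\it butterfly} of
height $h$ and type $(U,V)$ is a family of vertices of $G_n$,
\[
  x_t(u_1,\dots,u_t;v_{t+1},\dots,v_h)\qquad(0\le t\le h),
\]
indexed by all $u_i,v_i\in Q$ with $u_1\in U$ and $v_h\in V$, such that
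\begin{equation}\label{butterfly}
  x_{t-1}(u_1,\dots,u_{t-1};v_t,\dots,v_h)\edge{u_t}{v_t}
  x_t(u_1,\dots,u_t;v_{t+1},\dots,v_h)
\end{equation}
for $1\le t\le h$ and all indices. The vertices $x_t$ form its
{\it level} $t$. The butterfly is {\it full} if $U=V=Q$.
\end{definition}

Let $1\le t\le h-1$. At a vertex $x_t(u;v)$, the edges \eqref{butterfly}
use all left labels on the outgoing side and all right labels on the
incoming side. So they are all the edges of $G_n$ at this vertex. It
follows that every path of length $t$ ending at $x_t(u;v)$ has the left
labels $u$, and that every path of length $h-t$ starting there has the
right labels $v$. In particular, different indices give different vertices
of level $t$. For a full butterfly the same argument applies to the edges
leaving level $0$ and to those entering level $h$, so the last assertion
holds for $0\le t\le h$.

\begin{lemma}\label{lem:butterfly}
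For a butterfly of height $h$ and type $(U,V)$, the space $K_h$ has a
subspace of dimension $(|U|-1)(|V|-1)$ supported on level $1$.
\end{lemma}

\begin{proof}
Let $\varphi:U\times V\to\R$ have zero row sums and zero column sums. Set
\[
  f_t=\sum_{u,v}\varphi(u_1,v_h)\,\delta_{x_t(u;v)}\qquad(1\le t\le h-1).
\]
Applying $A$ adds the free index $u_{t+1}$ and removes $v_{t+1}$ from the
vertex. The sum over $v_{t+1}$ then gives the factor $\kappa$ if
$t\le h-2$, and gives zero if $t=h-1$. Likewise $A^*$ adds $v_t$ and
removes $u_t$, and the sum over $u_t$ gives $\kappa$ if $t\ge2$ and zero
if $t=1$. Hence \eqref{chain} holds with $f_0=f_h=0$, and so $f_1\in K_h$.
The map $\varphi\mapsto f_1$ is injective since the vertices of level $1$
are distinct.
\end{proof}

\subsection{Butterflies on short words}

\begin{theorem}\label{thm:first}
If $h\ge2$ and $n\ge k(h-1)+2$, then $d_h\ge2$. Hence, for $n\ge2$, every
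element of $\Lambda_{\lfloor(n-2)/k\rfloor}$ is a multiple eigenvalue of
both $M_n$ and $M_{n+1}$.
\end{theorem}

\begin{proof}
We construct a butterfly with $U=V=\{0,1\}$, in which a moving block $0^k$
separates the two groups of indices. Set $\ell=n-k(h-1)-1\ge1$. Start from
the words $a(u_1)=u_10^{\ell-1}$ and $b(v_h)=v_h$, and define the others
recursively, for $1\le t\le h-1$, by
\begin{align*}
  a(u_1,\dots,u_t)\,0^k &\edge{u_{t+1}}{0} a(u_1,\dots,u_{t+1}),\\
  b(v_t,\dots,v_h) &\edge{0}{v_t} 0^k\,b(v_{t+1},\dots,v_h).
\end{align*}
The first edge is determined by its initial vertex and its left label. Its
right label is indeed $0$, since $0^k$ empties any carrier. The second is
determined by its final vertex and its right label, and its left label is
$0$ by \eqref{symmetry}. Now set
\begin{align*}
  x_0&=0^\ell\,b(v_1,\dots,v_h),\\
  x_t&=a(u_1,\dots,u_t)\,0^k\,b(v_{t+1},\dots,v_h)\qquad(1\le t\le h-1),\\
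  x_h&=a(u_1,\dots,u_h)\,0 .
\end{align*}
All these words have length $n$. We obtain \eqref{butterfly} by
concatenating the above edges, together with $0^\ell\edge{u_1}{0}a(u_1)$
for $t=1$ and $b(v_h)\edge{0}{v_h}0$ for $t=h$.

Lemma~\ref{lem:butterfly} gives a non-zero $f\in K_h$ supported on words
whose $(\ell+1)$-th letter is $0$. The vector $Cf$ also belongs to $K_h$,
and its support is disjoint from that of $f$. Thus $d_h\ge2$. The second
claim follows from Lemma~\ref{lem:chain}, because
$q\le\lfloor(n-2)/k\rfloor+1$ is equivalent to $n\ge k(q-1)+2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Limit of the transition operators}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The limiting distribution}

Define $w(\lambda)=0$ for $\lambda\notin\Lambda$, and
\[
  w\Bigl(\cos\frac{p\pi}{q}\Bigr)=\frac{k^2}{\kappa^q-1}
  \qquad(1\le p<q,\ \gcd(p,q)=1).
\]

\begin{theorem}\label{thm:limit}
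For every $k$ there are constants $B>0$ and $0<\theta<1$ such that, for
all $n$,
\[
  \sum_{\lambda\in\R}\bigl|\,2^{-n}m_n(\lambda)-w(\lambda)\bigr|
  \le B\,\theta^n .
\]
\end{theorem}

We begin by measuring how long a word screens its right end from its left
end. Let $\gamma(z)$ be the largest number of disjoint factors of the word
$z$ whose weights, read from left to right, alternate between $k$ and
$-k$. Either sign may come first. Note that $\gamma(Jz)=\gamma(z)$.

\begin{lemma}\label{lem:screen}
{\rm (i)} Along an edge, $\gamma$ changes by at most $1$.
\\
{\rm (ii)} If $\gamma(z)\ge h$, then all paths of length $h$ starting at
$z$ have the same right labels, and all paths of length $h$ ending at $z$
have the same left labels.
\end{lemma}

\begin{proof}
Suppose $\gamma(z)=g\ge1$. Choose $g$ factors as in the definition, and
replace each by a shortest subfactor of the same weight. For such a factor
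of weight $k$, every proper non-empty prefix has weight strictly between
$0$ and $k$, since otherwise a proper prefix or suffix would have weight
$k$. So a carrier which enters it empty leaves it full. By \eqref{rule}
the final load is a non-decreasing function of the initial load. Hence
every carrier leaves this factor full. In the same way, every carrier
leaves a chosen factor of weight $-k$ empty.

Write $z=z'z''$, cutting at the end of the first chosen factor. The load
at the cut does not depend on the left label. Therefore neither the right
label nor the word $y''$ written in place of $z''$ depends on it. Inside
$z''$ the load makes $g-1$ trips between $0$ and $k$, in alternating
directions. In a trip from $0$ to $k$, take the first visit to $k$ and the
last visit to $0$ before it. Between them the carrier is never idle, so it
writes a factor of weight $-k$. A trip from $k$ to $0$ similarly produces
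a factor of weight $k$. Thus $\gamma(y'')\ge g-1$.

This shows that $\gamma$ drops by at most $1$ along an edge. Moreover,
after the first step, the right labels of a path from $z$ are the right
labels of some path from $y''$. The first half of (ii) follows by
induction on $h$. The remaining assertions follow by the reversal
\eqref{symmetry}.
\end{proof}

\begin{proposition}\label{prop:full}
Let $h\ge2$. Every $x\in\{0,1\}^n$ with $\gamma(x)\ge3h$ lies on level $0$
of a full butterfly of height $h$. Moreover,
\begin{equation}\label{dh}
  d_h\ \ge\ k^2\kappa^{-h}\cdot\#\{x\in\{0,1\}^n ~|~ \gamma(x)\ge3h\}.
\end{equation}
\end{proposition}

\begin{proof}
Write $x=ab$ with $\gamma(a)\ge h$ and $\gamma(b)\ge2h$. By
Lemma~\ref{lem:screen}, all paths of length $h$ from $a$ have the same
right labels $c_1,\dots,c_h$. Let $b'$ be the end of the path from $b$
with the left labels $c_1,\dots,c_h$. Then $\gamma(b')\ge h$, so every
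path of length $h$ ending at $b'$ has these left labels.

Let $a(u_1,\dots,u_t)$ be the end of the path from $a$ with the left
labels $u_1,\dots,u_t$. Let $b(v_{t+1},\dots,v_h)$ be the beginning of the
path to $b'$ with the right labels $v_{t+1},\dots,v_h$. Then
\[
  a(u_1,\dots,u_{t-1})\edge{u_t}{c_t}a(u_1,\dots,u_t),\qquad
  b(v_t,\dots,v_h)\edge{c_t}{v_t}b(v_{t+1},\dots,v_h).
\]
Hence the words $a(u_1,\dots,u_t)\,b(v_{t+1},\dots,v_h)$ form a full
butterfly, and its level $0$ contains $x$.

Level $0$ of a full butterfly has $\kappa^h$ elements. It is recovered
from any one of them by going $h$ steps forward and then $h$ steps
backward in all possible ways. So two such levels are equal or disjoint,
and there are at least $\kappa^{-h}\#\{x~|~\gamma(x)\ge3h\}$ disjoint
ones. The corresponding levels $1$ are disjoint as well, since all
predecessors of level $1$ lie on level $0$. By Lemma~\ref{lem:butterfly},
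each of them contributes $k^2$ to $d_h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Cut $N=\lfloor n/(2k)\rfloor$ disjoint blocks of length $2k$ out of a
uniformly random word $x$. Each block equals $1^k0^k$ with probability
$4^{-k}$, independently of the others, and $\gamma(x)$ is at least twice
the number of such blocks. Set $H=\lfloor4^{-k}N/3\rfloor$ and
$\varepsilon=\exp(-4^{-k}N/8)$. By the Chernoff bound, $\gamma(x)\ge3H$
with probability at least $1-\varepsilon$. Lemma~\ref{lem:chain} and
\eqref{dh} now give $2^{-n}m_n\ge(1-\varepsilon)w_H$, where
\[
  w_H(\lambda)=\sum_{2\le h\le H}k^2\kappa^{-h}\cdot
  \#\Bigl\{1\le p<h ~\Big|~ \cos\frac{p\pi}{h}=\lambda\Bigr\}.
\]
Summing over the multiples $h$ of $q$, we see that $w_\infty=w$. Its total
mass is $k^2\sum_{h\ge2}(h-1)\kappa^{-h}=1$. Thus $2^{-n}m_n$ and $w$ are
probability distributions which both dominate $(1-\varepsilon)w_H$. The
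sum in the theorem is therefore at most
\[
  2\varepsilon+2k^2\sum_{h>H}(h-1)\kappa^{-h},
\]
which decays exponentially in $n$.
\end{proof}

\begin{example}
For $k=2$ we compare the limit with the multiplicities tabulated in
\cite{KTZ}:
\[
\begin{array}{c|ccc}
 \lambda & 0 & \cos(\pi/3) & \cos(\pi/4)\\ \hline
 m_{15}(\lambda) & 16002 & 4788 & 1434\\
 2^{-15}m_{15}(\lambda) & 0.488 & 0.146 & 0.044\\
 w(\lambda) & 1/2 & 2/13\approx0.154 & 1/20
\end{array}
\]
\end{example}

\begin{remark}\label{rem:second}
For $\lambda\in\Lambda$, Theorem~\ref{thm:limit} gives
$m_{n+1}(\lambda)/m_n(\lambda)\to2$, so $m_n(\lambda)$ is eventually
strictly increasing. This proves one inclusion of
Conjecture~\ref{conj2}. The theorem also confirms that the share of the
multiple eigenvalues tends to $1$. For $\lambda\notin\Lambda$ it gives
$m_n(\lambda)\le B(2\theta)^n$, so $\Lambda$ is exactly the set of
eigenvalues with positive limiting density. We do not exclude a number
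outside $\Lambda\cup\{1\}$ whose multiplicity is small but eventually
positive and non-decreasing. That part of Conjecture~\ref{conj2} remains
open.
\end{remark}

\subsection{The limiting graph}

Let $\DL_\kappa$ be the directed graph whose vertices are the pairs
$(t,\omega)$, with $t\in\Z$ and $\omega:\Z\to Q$ finitely supported. It
has an edge $(t-1,\omega)\to(t,\omega')$ whenever $\omega$ and $\omega'$
agree outside $\{t\}$. This Diestel--Leader graph is a Cayley graph of
$\Z_\kappa\wr\Z$ (see \cite{BW}).

\begin{theorem}\label{thm:DL}
Fix $R\ge1$. The proportion of vertices of $G_n$ whose neighbourhood of
radius $R$ is isomorphic to that of a vertex of $\DL_\kappa$ tends to $1$
as $n\to\infty$.
\end{theorem}

\begin{proof}
Set $h=2R+2$ and $L=(k+2)(R+1)$. With probability tending to $1$, a random
word $x$ satisfies $\gamma(x)\ge3h+R+1$ and has a factor $0^L10^L$. Go
back $R+1$ steps from such a word. Lemma~\ref{lem:screen}~(i) and
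Proposition~\ref{prop:full} show that $x$ lies on level $R+1$ of a full
butterfly of height $h$.

Send $(t,\omega)$ to
$x_t(\omega_1,\dots,\omega_t;\omega_{t+1},\dots,\omega_h)$, for
$0\le t\le h$ and $\omega$ supported in $\{1,\dots,h\}$. This graph
homomorphism is injective on each level. It is bijective on the edges at
each vertex of the levels $1,\dots,h-1$. So it suffices to show that walks
from $x$ of length at most $R+1$, with edges used in either direction, end
at different words if they end on different levels.

For $j\ge k$, a forward step turns a factor $0^j10^j$ into a factor
$0^{j-k}10^{j-k}$ whose $1$ lies one place further to the right. A
backward step does the same to the left. At the end of our walk the marked
$1$ is therefore displaced by the change of level, and it has at least
$2(R+1)$ zeros on each side. Two displacements differ by at most $2(R+1)$,
so different displacements give different words.
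\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From the periodic BBS to the extra eigenvalues}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The extra eigenvalues}

\begin{theorem}\label{thm:extra}
Let $3\le r\le k$, $n\ge r$ and $n\equiv r \bmod 2$, and set
$\lambda_r=-(k-r)/(k+1)$.
\\
{\rm (i)} We have $m_n(\lambda_r)\ge\lfloor(n-r)/4\rfloor+1$.
\\
{\rm (ii)} As $n\to\infty$ through this parity class,
$m_n(\lambda_r)\ge\bigl(2\cos\frac{\pi}{r+1}\bigr)^{n-o(n)}$.
\end{theorem}

\begin{corollary}\label{cor:false}
Conjecture~\ref{conj1} is false for every $k\ge7$ with
$k\equiv3 \bmod 4$. It fails at $n=2k+1$.
\end{corollary}

\begin{proof}
The integer $r=(k-1)/2$ is odd and at least $3$, and $\lambda_r=-1/2$. By
Theorem~\ref{thm:extra}~(i) we have $m_{2k+1}(-1/2)\ge4$. Since
$-1/2=\cos(2\pi/3)$, Theorem~\ref{thm:first} gives $m_{2k+2}(-1/2)\ge2$.
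But the conjectured set for $n=2k+1$ is $\Lambda_1=\{0\}$.
\end{proof}

We prove Theorem~\ref{thm:extra}~(i) in \S4.3 and (ii) in \S4.4. Only (ii)
relies on a result from the literature.

\subsection{Words of small range}

We represent a word $x$ by its height function $X_0,\dots,X_n$. It goes up
by $1$ at each letter $1$, goes down by $1$ at each letter $0$, and is
normalized by $\min_iX_i=0$. The {\it range} of $x$ is
$\rho(x)=\max_iX_i$, and $x$ is a {\it Dyck word} if $X_0=X_n=0$.

Regard $1$ as an opening bracket and $0$ as a closing bracket. Matching
the brackets gives a unique factorization
\begin{equation}\label{string}
  x=E_0\,z_1\,E_1\,z_2\cdots z_d\,E_d,\qquad z_1\cdots z_d=0^a1^{d-a},
\end{equation}
with Dyck words $E_i$, which may be empty. For $0\le b\le d$, let
$x^{(b)}$ be the word with the same $E_i$ and with
$z_1\cdots z_d=0^b1^{d-b}$. Define the {\it strings}
\[
  F(x)=\{x^{(0)},\dots,x^{(d)}\},\qquad F'(x)=C\,F(Cx).
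\]
Each of the two kinds partitions $\{0,1\}^n$. They are the strings of the
two Kashiwara operators of type $A_1^{(1)}$ (see \cite{KTT}). In $x^{(b)}$
the block $E_i$ begins and ends at height $|i-b|$. In particular $X_0=b$
and $X_n=d-b$. We write $\one_S=\sum_{y\in S}\delta_y$.

\begin{lemma}\label{lem:range}
If $\rho(x)\le k$, then
\[
  (A+A^*)\,\delta_x
  =C\Bigl(2\bigl(k-\rho(x)\bigr)\delta_x+\one_{F(x)}+\one_{F'(x)}\Bigr).
\]
\end{lemma}

\begin{proof}
Write $\rho=\rho(x)$, take $a$ from \eqref{string}, and let the carrier
enter with load $c$. If $a\le c\le a+k-\rho$, its load is $X_i+c-a$
throughout. It is never idle and writes $Cx$. This accounts for
$\kappa-\rho$ values of $c$.

Let $c<a$. A carrier of unbounded capacity would have load at most
$X_i\le k$ at every position $i$, so our carrier behaves like it. It is
idle exactly at $z_{c+1},\dots,z_a$ and writes $Cx^{(c)}$. Thus these
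loads give the words $Cy$, where $y\in F(x)$ has larger weight than $x$.
Applying this to $Cx$ and using \eqref{symmetry}, we see that the loads
$c>a+k-\rho$ give the words $Cy$, where $y\in F'(x)$ has smaller weight
than $x$.

The map $JC$ preserves factorizations of the form \eqref{string}. So $J$
exchanges the two kinds of strings. It also preserves weight and range.
Hence $A^*\delta_x=JAJ\delta_x$ consists of $\kappa-\rho$ copies of $Cx$
and of the words $Cy$, where either $y\in F'(x)$ has larger weight than
$x$ or $y\in F(x)$ has smaller weight than $x$. Adding the two expressions
proves the formula.
\end{proof}

\subsection{Construction of the eigenvectors}

Fix $1\le r\le k$. Among the words of length $n$ with
\[
  \rho(x)=r,\qquad X_0+X_n=r,
\]
let $Z^+$ be the set of those in which every visit to height $0$ precedes
every visit to height $r$. Let $Z^-$ be the set of those in which every
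visit to $r$ precedes every visit to $0$. Set $Z=Z^+\sqcup Z^-$. The map
$C$ replaces $X_i$ by $r-X_i$, so it exchanges $Z^+$ and $Z^-$.

Let $\iota(x)$ be the concatenation of $x$ and $Cx$. Let $\nu(x)$ be the
number of factors $10$ in $\iota(x)$, read cyclically. Clearly
$\nu(Cx)=\nu(x)$.

\begin{lemma}\label{lem:partner}
For $x\in Z$, the string $F(x)$ contains exactly one word of $Z^+$ and
exactly one word of $Z^-$. These two words have the same value of $\nu$.
\end{lemma}

\begin{proof}
The sum $X_0+X_n$ equals $d$ on the whole string, so $d=r$. Set
\[
  \alpha=\max_i\bigl(\rho(E_i)-i\bigr)\ge0,\qquad
  \beta=\max_i\bigl(\rho(E_i)+i\bigr)\ge r .
\]
Then $\rho(x^{(b)})=\max_i\bigl(\rho(E_i)+|i-b|\bigr)
=\max(b+\alpha,\beta-b)$. We claim that
\begin{equation}\label{types}
  x^{(b)}\in Z^-\iff b+\alpha=r>\beta-b,\qquad
  x^{(b)}\in Z^+\iff \beta-b=r>b+\alpha .
\end{equation}
Indeed, height $0$ is visited at both ends of $E_b$ and nowhere outside
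$E_b$. So $x^{(b)}\in Z^-$ if and only if its range is $r$ and
$\rho(E_i)+i-b<r$ for all $i\ge b$. When the range is $r$, this inequality
holds automatically for $i<b$, because $\rho(E_i)+b-i\le r$. This proves
the first equivalence, and the second is symmetric.

Since $x\in Z$, one of the conditions \eqref{types} holds for some $b$,
and therefore $\alpha+\beta<2r$. Hence
\begin{equation}\label{bpm}
  b^+=\beta-r,\qquad b^-=r-\alpha
\end{equation}
satisfy $0\le b^+<b^-\le r$, and $x^{(b^\pm)}$ is the unique word of
$F(x)\cap Z^\pm$.

Every factor $10$ lies inside some $E_i$, so their number $e$ is constant
on the string. The value of $\nu$ at a word is the number of its factors
$10$ and $01$, plus $1$ if its first and last letters agree. Thus
$\nu=2e-1$ if the word begins with $1$ and ends with $0$, and $\nu=2e+1$
otherwise. It remains to check that, for $b=b^\pm$, the first case occurs
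if and only if both $E_0$ and $E_r$ are non-empty. This condition is
clearly sufficient. If $E_0$ is empty and the word begins with $1$, then
$b=0=b^+$ and $\beta=r$. So $E_r$ is empty and the word ends with $z_r=1$.
If $E_r$ is empty and the word ends with $0$, then $b=r=b^-$ and
$\alpha=0$. So $E_0$ is empty and the word begins with $z_1=0$. Hence the
condition is also necessary.
\end{proof}

Let $\sim$ be the equivalence relation on $Z$ generated by $x\sim Cx$ and
by $x\sim y$ for $y\in F(x)\cap Z$.

\begin{proposition}\label{prop:class}
For each class $O$ of $\sim$, the vector
$f_O=\one_{O\cap Z^+}-\one_{O\cap Z^-}$ satisfies
\[
  M_nf_O=-\frac{k-r}{k+1}\,f_O .
\]
The multiplicity of this eigenvalue is at least the number of classes.
\end{proposition}

\begin{proof}
We have $Cf_O=-f_O$. By Lemma~\ref{lem:partner}, the sum of $f_O$ over any
string $F(x)$ is zero. Applying $C$, the same holds for the strings
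$F'(x)$. Lemma~\ref{lem:range} then gives
$(A+A^*)f_O=2(k-r)\,Cf_O=-2(k-r)f_O$. Different classes give vectors with
disjoint supports.
\end{proof}

\begin{example}
For $(n,r)=(4,2)$ the set $Z$ is a single class. It is the cycle
\[
  1001\overset{F}{\longleftrightarrow}1011
  \overset{F'}{\longleftrightarrow}0010
  \overset{F}{\longleftrightarrow}0110
  \overset{F'}{\longleftrightarrow}0100
  \overset{F}{\longleftrightarrow}1101
  \overset{F'}{\longleftrightarrow}1001,
\]
along which $f_O$ takes the values $-1$ and $1$ alternately.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:extra}~{\rm (i)}]
If $E$ is a Dyck word of length $n-r$ with $\rho(E)<r$, then
$E\,1^r\in Z^+$. Since $r\ge3$, we may take $E=(1100)^i(10)^j$ with
$4i+2j=n-r$. Then
\[
  \nu(E\,1^r)=2(i+j)+1=n-r-2i+1 .
\]
By Lemma~\ref{lem:partner}, $\nu$ is constant on each class. So the
choices $0\le i\le\lfloor(n-r)/4\rfloor$ lie in different classes, and
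Proposition~\ref{prop:class} applies.
\end{proof}

\subsection{The classes as periodic orbits}

We now show that the classes are small, by placing them in the isolevel
sets of the periodic BBS. There the time evolution is a translation on an
ultradiscrete Jacobi variety. We use the following consequence of this
linearization.

\begin{theorem}\cite{KTT}\label{thm:KTT}
Let $l\ge1$ and $y\in\{0,1\}^L$. There is a load with which a carrier of
capacity $l$ both enters and leaves $y$, and the word $T_l(y)$ which it
writes does not depend on the choice of this load. Suppose that $y$ has
$N$ letters $1$, where $0<N\le L/2$. Let $j_1<\dots<j_s$ be the lengths of
its solitons and $\mu_1,\dots,\mu_s$ their multiplicities, so that
$\sum_ij_i\mu_i=N$. Then the period of $y$ under $T_l$ divides
\[
  L\,p_1\cdots p_{s-1},\qquad\text{where}\quad
  p_i=L-2\sum_{i'=1}^s\min(j_i,j_{i'})\,\mu_{i'} .
\]
\end{theorem}

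Here $0<p_i<L$ for $i<s$, and $s(s+1)\le L$. So the period is at most
$L^{\sqrt L}$. By \eqref{symmetry}, $T_l$ commutes with $C$.

\begin{proposition}\label{prop:orbit}
Let $r\ge2$. The injection $\iota$ maps each class into one orbit of the
group generated by $C$ and $T_{r-1}$ on $\{0,1\}^{2n}$. Hence each class
has at most $2(2n)^{\sqrt{2n}}$ elements.
\end{proposition}

\begin{proof}
We have $\iota(Cx)=C\iota(x)$. Take $x\in Z$ and $b^+<b\le b^-$, with
$b^\pm$ as in \eqref{bpm}. Before the letter $z_b$, the heights of
$x^{(b)}$ lie between $1$ and $b+\alpha\le r$. After it they lie between
$0$ and $\beta-b\le r-1$. Let a carrier of capacity $r-1$ enter $x^{(b)}$
with load $b-1$. Its load is $X_i-1$ before $z_b$ and $X_i$ after $z_b$,
and it is idle only at $z_b$. So it writes $Cx^{(b-1)}$ and leaves with
load $r-b=(r-1)-(b-1)$. By \eqref{symmetry} for capacity $r-1$, it then
turns $Cx^{(b)}$ into $x^{(b-1)}$ and leaves with its initial load $b-1$.
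Therefore
\[
  T_{r-1}\,\iota(x^{(b)})=C\,\iota(x^{(b-1)}).
\]
Iterating, we see that $\iota(x^{(b^-)})$ and $\iota(x^{(b^+)})$ lie in
one orbit. This proves the first claim. The word $\iota(x)$ has exactly
$n$ letters $1$, so the second follows from Theorem~\ref{thm:KTT} with
$L=2n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extra}~{\rm (ii)}]
The Dyck words $E$ of length $n-r$ with $\rho(E)<r$ are the closed walks
of that length from an end of the path graph with $r$ vertices. The
largest eigenvalue of this graph is $2\cos\frac{\pi}{r+1}>1$, with a
positive eigenvector, and $n-r$ is even. Counting the words $E\,1^r$, we
obtain $|Z|\ge c_r\bigl(2\cos\frac{\pi}{r+1}\bigr)^n$ for some $c_r>0$.
By Propositions~\ref{prop:class} and \ref{prop:orbit},
\[
  m_n(\lambda_r)\ \ge\ \frac{|Z|}{2(2n)^{\sqrt{2n}}}
  \ \ge\ \Bigl(2\cos\frac{\pi}{r+1}\Bigr)^{n-o(n)}. \qedhere
\]
\end{proof}

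\begin{remark}
For $k\ge4$ the number $\lambda_{k-1}=-1/(k+1)$ is not in $\Lambda$, since
$2\lambda_{k-1}$ is not an algebraic integer. So the constant in
Theorem~\ref{thm:limit} must satisfy $\theta\ge\cos(\pi/k)$, and the
convergence cannot be faster than exponential.
\end{remark}

The following table collects the two families of eigenvalues:
\[
\begin{array}{c|c|c|c}
 \text{origin} & \text{eigenvalue} & \text{multiple for} &
 \text{multiplicity}\\ \hline
 \text{butterflies} & \cos\frac{p\pi}{q} & n\ge k(q-1)+2 &
 \sim\frac{k^2}{(k+1)^q-1}\,2^n \rule{0pt}{15pt}\\[2mm]
 \text{periodic BBS} & -\frac{k-r}{k+1} &
 n\ge r+4,\ n\equiv r \bmod 2 &
 \ge\bigl(2\cos\frac{\pi}{r+1}\bigr)^{n-o(n)}
\end{array}
\]
Here $p/q$ is in lowest terms and $3\le r\le k$. The counterexamples of
Corollary~\ref{cor:false} occur where the second family supplies the
eigenvalue $-1/2$ one step before the threshold of the first.

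\end{document}
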